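\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\U}{\mathbf U}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\FF}{\mathcal F}
\newcommand{\pp}{\mathfrak p}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation*}{Notation}

\title{Hecke translates and non-coabelian images of K\"ahler groups in products of surface groups}
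\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Llosa Isenrich proved that if a holomorphic map from a compact K\"ahler manifold to a product of $r$ hyperbolic Riemann surfaces has, on fundamental groups, a full subdirect image of type $\FF_m$ with $m>\frac r2$, then this image is virtually coabelian. We show that no finiteness property independent of $r$ gives this conclusion, and that the threshold must grow at least like $\sqrt{r/2}$. For arbitrarily large $m$ we construct a holomorphic map from a smooth projective surface to a product of $2m^2+2m+3$ curves of genus six whose image on fundamental groups is a full subdirect product of type $\FF_m$ that is not virtually coabelian. The surfaces are congruence covers of Hirzebruch's ball quotient, and the maps to the factors are Hecke translates of a single fibration.
\end{abstract}

\maketitle

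\section{Introduction}

The fundamental groups of compact K\"ahler manifolds are called \textit{K\"ahler groups}. They are closely tied to \textit{surface groups}, by which we mean fundamental groups of closed Riemann surfaces of genus at least two. Delzant and Gromov \cite{DG} asked which subgroups of a direct product of surface groups are K\"ahler, and which ones come from subvarieties of a product of Riemann surfaces. Following \cite{LI24}, we phrase the second question in terms of holomorphic maps.

\begin{definition}
Let $S_1,\dots,S_r$ be closed surfaces of genus at least two. A subgroup of $\pi_1(S_1)\times\dots\times\pi_1(S_r)$ is a \textit{holomorphic image} if it is the image of $\pi_1(Y)$ under a holomorphic map $Y\to S_1\times\dots\times S_r$, for some compact K\"ahler manifold $Y$ and some complex structures on the $S_i$.
\end{definition}

A subgroup of a direct product is \textit{full} if it meets every factor non-trivially, and \textit{subdirect} if it projects onto every factor. It is \textit{virtually coabelian} if it contains the commutator subgroup of a finite index subgroup of the product. A group is of \textit{type $\FF_m$} if it has a classifying space with finite $m$-skeleton.

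The examples of Dimca, Papadima and Suciu \cite{DPS} and their generalisations in \cite{LI20} are all coabelian. In contrast, Bridson, Howie, Miller and Short \cite{BHMS} found finitely presented subdirect products that are not virtually coabelian. The main constraint of \cite{LI20}, which builds on work of Kochloukova \cite{Koc} and Kuckuck \cite{Kuc14}, is the following.

\begin{theorem}[{Llosa Isenrich \cite[Proposition 6.7]{LI20}}]\label{thmLI}
A full holomorphic image of type $\FF_m$ in a product of $r$ surface groups is virtually coabelian, of even rank, if $m>\frac r2$.
\end{theorem}

Theorem 1.5 of \cite{LI20}, on homomorphisms from K\"ahler groups with finitely generated kernel, is deduced from this. Holomorphic images were subsequently classified for three factors and for smooth hypersurfaces \cite{LI24}, and those that occur are again virtually coabelian.

The bound $m>\frac r2$ comes from group theory alone. One could therefore hope that complex geometry replaces it by finite presentability, or at least by some fixed property $\FF_m$. We prove that this fails for every $m$.

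\begin{notation*}
Throughout, $S$ is the Fermat quintic curve, which has genus six, and $\G=\pi_1(S)$.
\end{notation*}

\begin{theorem}\label{thmMain}
For every prime $p$ in a set of positive natural density, and $r=2p^2+2p+3$, there are a smooth projective surface $Y$ and a holomorphic map $Y\to S^r$ such that the image $G\leq\G^r$ of $\pi_1(Y)$ has the following properties:
\begin{enumerate}
\item $G$ is a full subdirect product, and each of the $r$ homomorphisms $\pi_1(Y)\to\G$ has finitely generated kernel;
\item $G$ is of type $\FF_p$, but not of type $\FF_{p+3}$;
\item $G$ is not virtually coabelian.
\end{enumerate}
In particular, for every $m$ there is a full subdirect holomorphic image of type $\FF_m$ that is not virtually coabelian.
\end{theorem}

For large $r$, let $\mu(r)$ be the largest $m$ such that some full subdirect holomorphic image of type $\FF_m$ in a product of $r$ surface groups is not virtually coabelian. Thus $m>\mu(r)$ is the optimal finiteness hypothesis in Theorem \ref{thmLI}.

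\begin{corollary}\label{corMain}
As $r\to\infty$ we have $(1-o(1))\sqrt{r/2}\leq\mu(r)\leq r/2$.
\end{corollary}

We leave two questions open. We do not determine the growth of $\mu(r)$ between these bounds. We also do not decide whether a subgroup that is itself K\"ahler must be virtually coabelian. Our maps $\pi_1(Y)\to G$ are not injective, and we do not know whether their kernels are finitely generated or whether the groups $G$ are K\"ahler.

The construction starts from a fibration over $S$ of Hirzebruch's ball quotient \cite{Hir}, which is a congruence quotient by work of Yamazaki and Yoshida \cite{YY}. We translate it by the Hecke correspondences at a split prime $p$. This gives one new fibration for each point and each line of $\PP^2(\F_p)$. Rogawski's classification \cite{Rog} implies that the translates of a holomorphic $1$-form span a very small representation of $\SL_3(\F_p)$. This forces a quadratic relation between them, which shows that $G$ is not virtually coabelian. On the other hand, the geometry of the finite plane shows that any $p$ of the fibrations are independent, in every finite cover. The Virtual Surjection Theorem of Cohen and Shusterman \cite{CS} then gives type $\FF_p$.

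Hecke translates of $1$-forms on ball quotients were used by Clozel \cite{Clo} to produce non-zero cup products. Kernels of cup products on ball quotients were studied by D\v{z}ambi\'c and Roulleau \cite{DR}. We exploit our relation by means of Chen's iterated integrals \cite{Chen}; it plays the role that the five-term relation plays for the dilogarithm.

\subsection*{Structure}
Section \ref{secConstruction} constructs $Y$ and the fibrations. Section \ref{secRelation} establishes the quadratic relation and shows that $G$ is not virtually coabelian. Section \ref{secVS} shows that $G$ virtually surjects onto $p$-tuples. Section \ref{secFiniteness} deduces Theorem \ref{thmMain} and Corollary \ref{corMain}.

\section{Hecke translates of a fibration}\label{secConstruction}

\subsection{Hirzebruch's surface}
Let $\zeta=e^{2\pi i/5}$, $E=\Q(\zeta)$, $F=\Q(\sqrt5)$, $\lambda=1-\zeta$ and $\varepsilon=\frac{1-\sqrt5}{2}$. Let $\U$ be the unitary group over $F$ of the Hermitian form
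\[
h(x,y)=x_1\bar y_1+x_2\bar y_2+\varepsilon x_3\bar y_3
\]
on $E^3$. This form has signature $(2,1)$ at the identity embedding of $F$ and is definite at the other one. Let $\B$ be the associated complex $2$-ball, and put
\[
\La(\lambda^k)=\{\gamma\in\U(F)\cap\GL_3(\Z[\zeta])\mid\gamma\equiv1\bmod\lambda^k\},\qquad \La=\La(\lambda^2).
\]
Write $\overline\La$ for the image of $\La(\lambda)$ in $\mathrm{PU}(2,1)$.

\begin{theorem}[{Yamazaki--Yoshida \cite{YY}; see also \cite{DM}, \cite[Section 6]{Kon}}]\label{thmYY}
The quotient $\overline\La\backslash\B$ is the quintic del Pezzo surface $\overline M_{0,5}$. The quotient map is branched precisely over the ten boundary lines, with order five.
\end{theorem}

Thus $\overline\La$ is the quotient of $\pi_1(M_{0,5})$ by the fifth powers of the meridians. Its abelianisation is $H_1(M_{0,5};\Z/5)\cong(\Z/5)^5$. The corresponding branched cover $X\to\overline M_{0,5}$ is Hirzebruch's surface \cite{Hir}. Ishida \cite{Ish} showed that $\dim H^0(X,\Omega^1)=30$.

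\begin{lemma}\label{lemCongruence}
The group $\La$ is a torsion-free subgroup of $\mathrm{SU}(2,1)$ and maps isomorphically onto $[\overline\La,\overline\La]$. In particular, $X=\La\backslash\B$.
\end{lemma}
\begin{proof}
No root of unity other than $1$ is congruent to $1$ modulo $\lambda^2$ in the ring of algebraic integers. This applies to determinants of elements of $\La$ and to eigenvalues of torsion elements. It follows that $\La$ is torsion-free, lies in $\mathrm{SU}(2,1)$ and contains no non-trivial scalar.

The map $1+\lambda R\mapsto R\bmod\lambda$ is a homomorphism $\La(\lambda)\to M_3(\F_5)$ with kernel $\La$. Since $\bar\lambda\equiv-\lambda\bmod\lambda^2$, its image lies in the six-dimensional space of matrices that are self-adjoint for $h\bmod\lambda$. The vectors
\[
e_1,\quad e_2,\quad e_3,\quad e_1+e_3,\quad e_2+e_3,\quad e_1+e_2+\varepsilon^{-1}e_3
\]
have unit norms $1,1,\varepsilon,\varepsilon^2,\varepsilon^2,\varepsilon^2$. The associated reflections $x\mapsto x-\lambda\frac{h(x,v)}{h(v,v)}v$ lie in $\La(\lambda)$, and their images span this space. The scalars in $\La(\lambda)$ are the powers of $\zeta$. Hence $\overline\La/\La\cong(\Z/5)^5$, and this must be the abelianisation of $\overline\La$.
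\end{proof}

The cover of $\overline M_{0,4}$ associated with $H_1(M_{0,4};\Z/5)$ is the Fermat quintic $S$. Each of the five forgetful maps $\overline M_{0,5}\to\overline M_{0,4}$ therefore lifts to a map $X\to S$. We fix one of these lifts $f:X\to S$ and write $\phi=f_*:\La\to\G$.

\begin{lemma}\label{lemHirzebruch}
The homomorphism $\phi$ is surjective with finitely generated kernel. There are linearly independent forms $\alpha,\beta\in H^0(S,\Omega^1)$ such that each of $f^*\alpha$ and $f^*\beta$ spans an eigenspace for the action of $\La(\lambda)$ on $H^0(X,\Omega^1)$.
\end{lemma}
\begin{proof}
The map $\pi_1(M_{0,5})\to\pi_1(M_{0,4})$ is onto. So is its restriction to the subgroups generated by commutators and fifth powers, and hence so is $\phi$.

A forgetful map has three singular fibres. Each is reduced and consists of two boundary lines. The remaining four boundary lines are sections. The cover $X$ is branched with order five along the singular fibres, and $S$ is branched with order five over their images. So all fibres of $f$ are reduced. The finite part of the Stein factorisation of $f$ is then unramified, and it is trivial because $\phi$ is onto. Thus $f$ has connected reduced fibres, and $\ker\phi$ is the image of the fundamental group of a smooth fibre \cite[Lemma 1.5]{Nori}.

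The space $H^0(S,\Omega^1)$ is the sum of six distinct non-trivial characters of $(\Z/5)^2$. Consider a character of $\overline\La/\La$ that is pulled back under two different forgetful maps. It is trivial on the meridians of the sections of both maps, and it takes equal values on the two components of each singular fibre of the first map. Each of these fibres contains a section of the second map, so the character is trivial. The five maps $X\to S$ therefore contribute $30$ distinct characters to $H^0(X,\Omega^1)$. As this space has dimension $30$, every eigenspace is a line. We take $\alpha$ and $\beta$ to be eigenforms for two different characters.
\end{proof}

\subsection{The fibrations}\label{secFibrations}
Call a prime $p$ \textit{admissible} if it is the norm of some $\varpi\in\Z[\zeta]$ with $\varpi\equiv1\bmod\lambda^2$. By the prime ideal theorem for ray classes, the admissible primes have positive natural density. They split completely in $E$, so $p\geq11$.

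Fix such $p$ and $\varpi$, and let $\pp=(\varpi\bar\varpi)$, a prime of $F$. The embedding of $E$ in its completion $E_\varpi=\Q_p$ identifies $\U(F_\pp)$ with $\GL_3(\Q_p)$. Let $K\leq\U(\A_f)$ be the principal congruence subgroup of level $\lambda^2$ in the finite adelic points. Then $\U(F)\cap K=\La$ and $K=\GL_3(\Z_p)\times K^\pp$. By strong approximation, $\La$ is dense in $\SL_3(\Z_p)$. We define
\[
H=\SL_3(\F_p),\qquad \La'=\ker(\La\to H),\qquad Y=\La'\backslash\B .
\]
The surface $Y$ is a finite unramified cover of $X$, so it is smooth and projective.

Let $I$ consist of the points $P$ of $\PP^2(\F_p)$, the lines $\ell$ of $\PP^2(\F_p)$, and one further symbol $0$. Thus $|I|=r=2p^2+2p+3$. The group $H$ acts on $I$, fixing $0$, and we write $H_i$ for the stabiliser of $i\in I$.

To each $i\in I$ we attach a lattice $L_i\subset\Q_p^3$. Put $L_0=\Z_p^3$. Let $L_\ell$ be the preimage in $L_0$ of the subspace $\ell\subset\F_p^3$, and let $L_P$ be $p^{-1}$ times the preimage of $P$. No two of these lattices are homothetic.

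The matrix $g=\mathrm{diag}(\varpi/\bar\varpi,1,1)$ lies in $\U(F)$, and its component away from $\pp$ lies in $K^\pp$. The lattice $gL_0$ is one of the $L_\ell$, and $g^{-1}L_0$ is one of the $L_P$. Since $H$ is transitive on points and on lines, we can choose
\[
g_i\in\langle\La,g\rangle\quad\text{with}\quad g_iL_0=L_i\qquad(i\in I).
\]
The stabiliser of $L_0$ in $\langle\La,g\rangle$ lies in $\U(F)\cap K$, so it equals $\La$. The stabiliser of $L_i$ is therefore $\La_i=g_i\La g_i^{-1}$. It contains $\La'$, and $\La\cap\La_i$ is the preimage of $H_i$ in $\La$.

Regard $f$ as a $\La$-invariant map $\B\to S$. Then $f\circ g_i^{-1}$ descends to a holomorphic map $f_i:Y\to S$. With a suitable choice of base paths, $f_i$ induces the restriction to $\La'$ of
\[
\phi_i:\La_i\to\G,\qquad\phi_i(\gamma)=\phi(g_i^{-1}\gamma g_i).
\]
We set
\[
G=(\phi_i)_{i\in I}(\La')\leq\G^I,\qquad N_i=\La'\cap\ker\phi_i,\qquad\alpha_i=f_i^*\alpha,\qquad\beta_i=f_i^*\beta .
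\]
For $\gamma\in\La$ we have $\gamma g_i\in g_{\gamma i}\La$, and hence $\gamma N_i\gamma^{-1}=N_{\gamma i}$.

\begin{lemma}\label{lemPairs}
For all but finitely many admissible $p$ the following hold:
\begin{enumerate}
\item $\phi_i(\La')=\G$ and $N_i$ is finitely generated, for all $i\in I$;
\item $\phi_i(N_j)$ has finite index in $\G$ whenever $i\neq j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The group $\La$ is not a surface group, so $\ker\phi$ contains a non-scalar matrix. This matrix remains non-scalar modulo all but finitely many primes. For the remaining $p$, the normal subgroup $\ker\phi$ surjects onto the quasi-simple group $H$. Its image in $\SL_3(\Z/p^2)$ is then normal with abelian quotient. Since $\SL_3(\Z/p^2)$ is perfect, this image is everything.

It follows that $\phi$ maps $\ker(\La\to\SL_3(\Z/p^2))$ onto $\G$. Conjugation by $g_i$ carries this kernel into $\La'$, so $\phi_i(\La')=\G$. The group $N_i$ has finite index in $g_i(\ker\phi)g_i^{-1}$, so it is finitely generated by Lemma \ref{lemHirzebruch}.

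(2) Suppose first that $\alpha_i\wedge\alpha_j$ vanishes identically on $\B$. Then the closed subgroup
\[
Q=\{\gamma\in\mathrm{SU}(2,1)\mid\gamma^*\alpha_i\wedge\alpha_i=0\}
\]
contains $\La_i$ and $\La_j$. It is a proper subgroup, because the stabiliser of a point of $\B$ preserves no complex tangent line. Its Lie algebra is normalised by the lattice $\La_i$, so it is zero by Borel density. Thus $Q$ is discrete, and $\La_i$ has finite index in $\langle\La_i,\La_j\rangle$. The latter group is then bounded in $\SL_3(\Q_p)$. This is impossible, since its closure contains the two distinct maximal compact subgroups $\SL(L_i)$ and $\SL(L_j)$.

So $\alpha_i\wedge\alpha_j\neq0$, and $f_i$ is non-constant on a component $C$ of a smooth fibre of $f_j$. The image of $\pi_1(C)$ in $\La'$ lies in $N_j$. Its image under $\phi_i$ has finite index, since $C\to S$ is a branched cover.
\end{proof}

From now on $p$ is an admissible prime for which Lemma \ref{lemPairs} holds.

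\section{A quadratic relation}\label{secRelation}

Let $\mathcal A$ be the space of functions $\omega$ from $\U(\A_f)$ to the holomorphic $1$-forms on $\B$ that are right invariant under some open subgroup and satisfy
\[
\omega(\gamma x)=(\gamma^{-1})^*\omega(x)\qquad(\gamma\in\U(F)).
\]
The group $\U(\A_f)$ acts on $\mathcal A$ by right translation. By Matsushima's formula, $\mathcal A$ is a direct sum of finite parts of automorphic representations of $\U$ whose archimedean component has non-zero relative Lie algebra cohomology in degree one. The following is the only fact about these representations that we use.

\begin{theorem}[{Rogawski \cite[Theorem 13.3.6 and Chapter 14]{Rog}; see \cite[Section 3]{Mar}}]\label{thmRog}
Let $\Pi$ be such an automorphic representation, and let $\pp$ be a prime of $F$ that splits in $E$. Then the representation $\Pi_\pp$ of $\GL_3(F_\pp)$ is unitarily induced from a character of a parabolic subgroup with Levi factor $\GL_2\times\GL_1$.
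\end{theorem}

Define $\omega_\alpha\in\mathcal A^K$ by $\omega_\alpha(\gamma k)=(\gamma^{-1})^*f^*\alpha$ for $\gamma\in\U(F)$ and $k\in K$, and by $\omega_\alpha=0$ outside $\U(F)K$. Let $V_\alpha\subset\mathcal A$ be the $\GL_3(\Q_p)$-module generated by $\omega_\alpha$. Let $W_\alpha\subset V_\alpha$ be the subspace fixed by $1+pM_3(\Z_p)$. Define $\omega_\beta$, $V_\beta$ and $W_\beta$ in the same way.

\begin{lemma}\label{lemSmall}
As representations of $H$, both $W_\alpha$ and $W_\beta$ are isomorphic to the permutation representation on the points of $\PP^2(\F_p)$.
\end{lemma}
\begin{proof}
By strong approximation, $\mathcal N=\U(F)K$ is stable under right multiplication by $\mathbf{SU}(\A_f)$. It is therefore the preimage of a subgroup under the determinant, and so it is a subgroup. It contains $\SL_3(\Q_p)$, $\GL_3(\Z_p)$ and the component $g_\pp$ of $g$. Since $\det g_\pp$ is a uniformiser, it contains $\GL_3(\Q_p)$.

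Hence the spherical Hecke algebra of $\GL_3(\Q_p)$ preserves the space of $K$-fixed elements of $\mathcal A$ that are supported on $\mathcal N$. Evaluation at $1$ identifies this space with $H^0(X,\Omega^1)$. Under this identification, the action of $\delta\in\La(\lambda)$ is right translation by the component of $\delta$ at the prime above $5$. It therefore commutes with the Hecke algebra. By Lemma \ref{lemHirzebruch}, $\omega_\alpha$ is a Hecke eigenvector.

It follows that the $\GL_3(\Z_p)$-fixed vectors of $V_\alpha$ are the multiples of $\omega_\alpha$. The module $V_\alpha$ is a direct sum of representations $\Pi_\pp$ as in Theorem \ref{thmRog}. Its generator $\omega_\alpha$ has a non-zero component in each summand, and each component is fixed by $\GL_3(\Z_p)$. So there is only one summand.

Thus $V_\alpha$ is induced from a character of a maximal parabolic subgroup. This character is unramified, because $V_\alpha$ has a $\GL_3(\Z_p)$-fixed vector. By the Iwasawa decomposition, $W_\alpha$ is the permutation representation on the points or on the lines of $\PP^2(\F_p)$. These two representations are isomorphic. The same argument applies to $\beta$.
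\end{proof}

\begin{proposition}\label{propRelation}
\begin{enumerate}
\item There are complex numbers $c_i$, not all zero, such that
\begin{equation}\label{eqnRelation}
\sum_{i\in I}c_i\,\alpha_i\otimes\beta_i=0\quad\text{in}\quad H^0(Y,\Omega^1)\otimes_\C H^0(Y,\Omega^1).
\end{equation}
\item For each line $\ell$, the $p+3$ forms $\alpha_0$, $\alpha_\ell$ and $\alpha_P$, $P\in\ell$, are linearly dependent.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $v_i=(g_i)_\pp\,\omega_\alpha$ and $w_i=(g_i)_\pp\,\omega_\beta$. These vectors depend only on the lattice $L_i$. So they lie in $W_\alpha$ and $W_\beta$ respectively, and $H$ permutes them as it permutes $I$. The component of $g_i$ away from $\pp$ lies in $K^\pp$, and therefore
\[
v_i(1)=\omega_\alpha(g_i)=\alpha_i,\qquad w_i(1)=\omega_\beta(g_i)=\beta_i .
\]

The group $H$ has two orbits on ordered pairs of points. By Lemma \ref{lemSmall}, the space $(W_\alpha\otimes W_\beta)^H$ has dimension two. It contains the three tensors
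\[
v_0\otimes w_0,\qquad\sum_Pv_P\otimes w_P,\qquad\sum_\ell v_\ell\otimes w_\ell ,
\]
so they are linearly dependent. Evaluating at $1$ gives (1).

Similarly, $H_\ell$ has two orbits on points, so its fixed space in $W_\alpha$ has dimension two. This space contains $v_0$, $v_\ell$ and $\sum_{P\in\ell}v_P$, which gives (2).
\end{proof}

\begin{corollary}\label{corNotCoab}
The group $G$ is not virtually coabelian. Moreover, its projection to some set of $p+3$ factors has infinite index.
\end{corollary}
\begin{proof}
Fix $y\in Y$. Let $a,b:\G\to\C$ be the period homomorphisms of $\alpha$ and $\beta$. For a loop $x:[0,1]\to S$ based at $f_i(y)$, consider the iterated integral
\[
q_i(x)=\int_{0\leq s\leq t\leq1}x^*\alpha(s)\,x^*\beta(t).
\]
It is the integral along a lift of $x$ of $\beta$ times a primitive of $\alpha$. This is a holomorphic form on the universal cover of $S$, so $q_i$ is a function on $\pi_1(S,f_i(y))=\G$. It satisfies $q_i(xx')=q_i(x)+q_i(x')+a(x)b(x')$. Hence $q_i(1)=0$ and
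\[
q_i(xx'x^{-1}x'^{-1})=a(x)b(x')-a(x')b(x).
\]

For a loop $\gamma$ in $Y$ based at $y$, the number $q_i(f_i\circ\gamma)$ is the iterated integral of $\alpha_i$ and $\beta_i$ along $\gamma$. Iterated integrals are bilinear in the two forms, so \eqref{eqnRelation} gives
\begin{equation}\label{eqnIterated}
\sum_{i\in I}c_i\,q_i(x_i)=0\qquad\text{for all }(x_i)_{i\in I}\in G.
\end{equation}

Choose $i$ with $c_i\neq0$. If $G$ were virtually coabelian, it would contain $[\G_0,\G_0]$ for some finite index subgroup $\G_0$ of the $i$-th factor. The homomorphisms $a$ and $b$ are linearly independent, and they remain so on $\G_0$. So $q_i$ is non-zero on some commutator of two elements of $\G_0$. This contradicts \eqref{eqnIterated}.

Finally, integrating the linear relation of Proposition \ref{propRelation}(2) gives a non-zero homomorphism $\G^{p+3}\to\C$ that vanishes on the corresponding projection of $G$. That projection therefore has infinite index.
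\end{proof}

\section{Virtual surjection onto $p$-tuples}\label{secVS}

For $T\subset I$ let $G_T$ be the projection of $G$ to $\G^T$. The aim of this section is the following result.

\begin{theorem}\label{thmVS}
The group $G$ is full, and $G_T$ has finite index in $\G^T$ whenever $|T|\leq p$.
\end{theorem}

Linear independence of the $1$-forms on $Y$ is not enough for this, because new relations could appear in finite covers. We will therefore work with arbitrary finite-image coefficients. We begin with a statement about the finite plane.

\begin{lemma}\label{lemPlane}
Let $M$ be a complex representation of $H$ with subspaces $M_i$, $i\in I$. Assume that
\begin{enumerate}
\item $\gamma M_i=M_{\gamma i}$ for all $\gamma\in H$;
\item $H_i$ acts on $M_i$ by scalars;
\item $M_i\cap M_j=0$ for $i\neq j$.
\end{enumerate}
Then the sum of any $p$ of the subspaces $M_i$ is direct.
\end{lemma}
\begin{proof}
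The abelianisation of $H_i$ has order prime to $p$. So every element of order $p$ in $H_i$ acts trivially on $M_i$.

Suppose that $\sum_{i\in T}v_i=0$, where $1\leq|T|\leq p$ and $0\neq v_i\in M_i$. Then $T\neq\{0\}$. By projective duality we may assume that $T$ contains a point $O$. Choose a line $\ell_\infty\notin T$ that avoids $O$ and that passes through a second point of $T$ if there is one. This is possible because there are at least $p$ candidates and fewer than $p$ lines in $T$. Let $T'$ be the set of points of $T$ that do not lie on $\ell_\infty$. Then $O\in T'$ and $|T'|\leq p-1$.

Let $A\cong\F_p^2$ be the subgroup of $H$ that acts by translations on the affine plane $\PP^2(\F_p)\setminus\ell_\infty$. For $d\in\ell_\infty$ let $A_d\leq A$ be the group of translations in the direction $d$. It fixes every line through $d$. For a character $\psi$ of $A$ let $e_\psi$ be the projection of $M$ onto the $\psi$-eigenspace.

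We claim that $e_\psi$ is injective on $M_O$ if $\psi\neq1$. The stabiliser of $O$ and $\ell_\infty$ acts on $M_O$ by scalars. It normalises $A$ and is transitive on the non-trivial characters of $A$. So if $e_\psi w=0$ for some $w\in M_O$, then the same holds for all non-trivial characters, and $w$ is fixed by $A$. But then $w\in M_P$ for every affine point $P$, and $w=0$ by (3).

Now choose $d\in\ell_\infty$ that lies on no line of $T$ and on no line joining $O$ to another point of $T'$. These conditions exclude at most $p-1$ of the $p+1$ points of $\ell_\infty$. Let $\psi$ be any character of $A$ with kernel $A_d$. If $i\in T$ is $0$ or a point of $\ell_\infty$, then $A$ fixes $v_i$. If $i\in T$ is a line, then $v_i$ is fixed by $A_{d'}$ for some $d'\neq d$. In both cases $e_\psi v_i=0$.

For $P\in T'$ let $u_P\in A$ be the translation taking $O$ to $P$, and write $v_P=u_Pw_P$ with $w_P\in M_O$. Applying $e_\psi$ to the relation and using the claim, we obtain
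\[
\sum_{P\in T'}\psi(u_P)\,w_P=0 .
\]
This holds for every non-trivial character $\psi$ of $A/A_d\cong\Z/p$. By Fourier inversion, the function
\[
A/A_d\to M_O,\qquad x\mapsto\sum_{P\in T',\ u_P\in x}w_P
\]
is constant. By the choice of $d$, its value on the trivial coset is $w_O\neq0$. Since $|T'|<p$, it vanishes on some other coset. This is a contradiction.
\end{proof}

Let $\rho$ be an irreducible complex representation of $\La'$ with finite image, and put
\[
J=\{i\in I\mid\rho(N_i)=1\}.
\]
For $i\in J$, Lemma \ref{lemPairs}(1) allows us to write $\rho=\rho_i\circ\phi_i$ for a representation $\rho_i$ of $\G$. We then define
\[
M_i(\rho)=\phi_i^*H^1(\G;\rho_i)=\ker\left(H^1(\La';\rho)\to H^1(N_i;\rho)\right),
\]
where the second equality is the inflation--restriction sequence. For $i\notin J$ we put $M_i(\rho)=0$.

\begin{proposition}\label{propTwisted}
The sum of any $p$ of the subspaces $M_i(\rho)\subset H^1(\La';\rho)$ is direct.
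\end{proposition}
\begin{proof}
We may assume that $|J|\geq2$. For $i\in J$, the representation $\rho_i\circ\phi_i$ extends $\rho$ to $\La\cap\La_i$. So $H_i$ fixes the isomorphism class of $\rho$. Any two of the groups $H_i$ generate $H$, since $H_0=H$ and the others are distinct maximal subgroups. Thus $H$ fixes the class of $\rho$.

The obstruction to extending $\rho$ to $\La$ lies in $H^2(H;\C^\times)$. This group vanishes for $H=\SL_3(\F_p)$ with $p\geq5$ \cite{Ste}. Let $\hat\rho$ be an extension. Then $H=\La/\La'$ acts on $H^1(\La';\rho)$; on cocycles the action is
\[
(\gamma z)(x)=\hat\rho(\gamma)\,z(\gamma^{-1}x\gamma).
\]
We verify the three hypotheses of Lemma \ref{lemPlane}.

The first follows from $\gamma N_i\gamma^{-1}=N_{\gamma i}$.

For the second, let $i\in J$. By Schur's lemma, the restriction of $\hat\rho$ to $\La\cap\La_i$ equals $\chi_i\otimes(\rho_i\circ\phi_i)$ for a character $\chi_i$ of $H_i$. So $\gamma\in\La\cap\La_i$ acts on $M_i(\rho)\cong H^1(\G;\rho_i)$ as $\chi_i(\gamma)$ times the action of the element $\phi_i(\gamma)\in\G$. A group acts trivially on its own cohomology, so $\gamma$ acts by the scalar $\chi_i(\gamma)$.

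For the third, let $i\neq j$ be in $J$. Restriction to $N_j$ kills $M_j(\rho)$. It is injective on $M_i(\rho)$, because $\phi_i(N_j)$ has finite index in $\G$ by Lemma \ref{lemPairs}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmVS}]
By Lemma \ref{lemPairs}, $\G^*=\bigcap_{i\neq j}\phi_i(N_j)$ is a normal subgroup of finite index in $\G$. We first recall the commutator argument of \cite{BHMS}. Let $T=\{i,j_1,\dots,j_c\}$ with $c\geq1$. Given $x_1,\dots,x_c\in\G^*$, choose $y_k\in N_{j_k}$ with $\phi_i(y_k)=x_k$. The iterated commutator $[y_1,\dots,y_c]$ lies in every $N_{j_k}$ and maps to $[x_1,\dots,x_c]$ under $\phi_i$. Hence $G_T$ contains $\gamma_c(\G^*)^T$, where $\gamma_c$ is the $c$-th term of the lower central series. Taking $T=I$ shows that $G$ is full.

Now let $2\leq|T|\leq p$. Let $\La^*\leq\La'$ be the preimage of $(\G^*)^T$, a normal subgroup of finite index. A subgroup of a finitely generated nilpotent group has finite index if its image in the abelianisation does. Applying this to $(\G^*/\gamma_c(\G^*))^T$, we see that it suffices to prove that
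\begin{equation}\label{eqnH1}
\sum_{i\in T}\phi_i^*:\ \bigoplus_{i\in T}H^1(\G^*;\C)\longrightarrow H^1(\La^*;\C)
\end{equation}
is injective.

This map is equivariant for the finite group $\La'/\La^*$, which acts on the $i$-th summand through $\phi_i$. So we may test injectivity by tensoring with an irreducible representation $\rho$ of $\La'/\La^*$ and taking invariants. The target then becomes $H^1(\La';\rho)$. The $i$-th summand becomes zero unless $\rho$ factors through $\phi_i:\La'\to\G/\G^*$. In that case it becomes $H^1(\G;\rho_i)$ and is mapped isomorphically onto $M_i(\rho)$. Thus \eqref{eqnH1} is injective by Proposition \ref{propTwisted}.
\end{proof}

\section{Finiteness properties}\label{secFiniteness}

A subgroup of a direct product \textit{virtually surjects onto $m$-tuples} if its projection to every set of $m$ factors has finite index. We use the following two results.

\begin{theorem}[{Cohen--Shusterman \cite[Theorem 1.3]{CS}; see also \cite[Corollary 6.1]{Kuc26}}]\label{thmCS}
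Let $2\leq m\leq r$. A subgroup of a direct product of $r$ groups of type $\FF_m$ that virtually surjects onto $m$-tuples is of type $\FF_m$.
\end{theorem}

\begin{theorem}[{Kochloukova \cite[Theorem C]{Koc}}]\label{thmKoc}
Let $2\leq m\leq r$. A full subdirect product of $r$ surface groups that is of type $\FF_m$ virtually surjects onto $m$-tuples.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Let $p$ be an admissible prime outside the finite set excluded in Lemma \ref{lemPairs}. Consider the map $(f_i)_{i\in I}:Y\to S^r$ of Section \ref{secFibrations}, whose image on fundamental groups is $G$.

Part (1) follows from Lemma \ref{lemPairs}(1) and Theorem \ref{thmVS}. By Theorems \ref{thmVS} and \ref{thmCS}, $G$ is of type $\FF_p$. By Corollary \ref{corNotCoab} and Theorem \ref{thmKoc}, it is not of type $\FF_{p+3}$. This proves (2). Part (3) is Corollary \ref{corNotCoab}.
\end{proof}

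\begin{proof}[Proof of Corollary \ref{corMain}]
The upper bound is Theorem \ref{thmLI}. For the lower bound, let $r$ be large, and let $p$ be the largest prime as in Theorem \ref{thmMain} with $r_p=2p^2+2p+3\leq r$. These primes have positive natural density, so the ratio of consecutive ones tends to $1$. Hence $p=(1-o(1))\sqrt{r/2}$.

The map $Y\times S^{r-r_p}\to S^r$ has image $G\times\G^{r-r_p}$ on fundamental groups. This is a full subdirect product of type $\FF_p$. It is not virtually coabelian, because its projection $G$ is not. Thus $\mu(r)\geq p$.
\end{proof}

\end{document}
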